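\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On rational quintics with one double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geqslant 4$ we find a factorial terminal
hypersurface of degree $5$ that is rational, although its only
singularity is one double point. The proof uses cuspidal plane curves
and inversion of adjunction.
\end{abstract}

\maketitle

The ground field is $\mathbb{C}$ throughout.

\section{Introduction.}
\label{section:introduction}

Smooth quartic threefolds and smooth quintic fourfolds are
birationally superrigid\footnote{A Fano variety $V$ of Picard rank $1$
with terminal $\mathbb{Q}$-factorial singularities is birationally
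superrigid if every birational map from $V$ to a Mori fibre space is
an isomorphism. Such a variety is not rational.} by \cite{IsMa71} and
\cite{Pu87}. The same is true for every smooth hypersurface of degree
$n+1$ in $\mathbb{P}^{n+1}$ with $n\geqslant 3$ (see \cite{dF13}).
Cheltsov \cite{Ch06} showed that in dimension four one can allow any
number of ordinary double points.

\begin{theorem}
\label{theorem:Cheltsov}
A quintic fourfold is birationally superrigid if it is
nodal\footnote{This means that all its singular points are ordinary
double points.}.
\end{theorem}

In high dimension much worse points are allowed (see \cite{dF17} and
\cite{LiZh21}). For example, the next result is due to Liu and Zhuang.

\begin{theorem}
\label{theorem:Liu-Zhuang}
Let $n\geqslant 250$. A hypersurface of degree $n+1$ in
$\mathbb{P}^{n+1}$ is birationally superrigid if its singular points
are ordinary\footnote{An isolated singular point is ordinary if its
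projectivized tangent cone is smooth.} and have multiplicity at most
$n-2$.
\end{theorem}

It is natural to ask how much of this survives when the singular points
are terminal but not ordinary. Corti and Mella \cite{CoMe04} found that
a general quartic threefold with one double point of type $cA_{2}$ is
not birationally rigid, but it has only two Mori fibre space models and
is still not rational. For quintics of arbitrary dimension, Hotchkiss
\cite{Ho26} proved that the very general one is not even stably
rational.

We show that a single terminal double point is enough to make a quintic
rational, whatever its dimension.

\begin{theorem}
\label{theorem:quintic}
Let $n\geqslant 4$, and let $f(t_{1},\ldots,t_{n-1})$ be any form of
degree $5$ that defines a smooth hypersurface in $\mathbb{P}^{n-2}$.
Let $X\subset\mathbb{P}^{n+1}$ be the quintic
$$
z\big(xz-y^{2}\big)^{2}-2x^{2}y\big(xz-y^{2}\big)+x^{5}
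+f\big(t_{1},\ldots,t_{n-1}\big)=0.
$$
Then $X$ has exactly one singular point, which is a terminal double
point, the group $\mathrm{Cl}(X)$ is generated by the hyperplane class,
and $X$ is rational. Moreover, a Cremona transformation of
$\mathbb{P}^{n+1}$ maps $X$ birationally onto a hyperplane.
\end{theorem}

Thus, if nodes are replaced by terminal double points in
Theorem~\ref{theorem:Cheltsov}, then even the irrationality is lost.

These quintics start an infinite series. Define integers $d_{k}$ by
$$
d_{-1}=2,\qquad d_{0}=1,\qquad d_{k+1}=3d_{k}-d_{k-1}.
$$
Then $d_{1},d_{2},d_{3},\ldots$ is the sequence $1,2,5,13,34,89,\ldots$
of every second Fibonacci number.

\begin{theorem}
\label{theorem:main}
Let $k\geqslant 3$ and $n\geqslant d_{k}-1$. There is a Fano
hypersurface $X\subset\mathbb{P}^{n+1}$ of degree $d_{k}$ with the
following properties:
\begin{itemize}
\item it has exactly one singular point, which is terminal and has
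multiplicity $d_{k-1}$;
\item the group $\mathrm{Cl}(X)$ is generated by the hyperplane class;
\item a Cremona transformation maps $X$ birationally onto a hyperplane.
\end{itemize}
\end{theorem}

The ratio $d_{k-1}/d_{k}$ tends to $(3-\sqrt{5})/2=0.3819\ldots$.
Taking $n=d_{k}-1$, we see how strongly
Theorem~\ref{theorem:Liu-Zhuang} depends on the points being ordinary.

\begin{corollary}
\label{corollary:index-one}
For infinitely many $n$ there is a rational factorial terminal
hypersurface of degree $n+1$ in $\mathbb{P}^{n+1}$ with exactly one
singular point, whose multiplicity is less than $0.382\,n$.
\end{corollary}

We also construct rational quartics with one terminal double point in
every dimension $n\geqslant 4$
(Theorem~\ref{theorem:quartic}). Finally, it is remarked in \cite{Ch06}
that a nodal quintic fourfold is not birational to an elliptic
fibration. This does not extend to higher dimensions.

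\begin{theorem}
\label{theorem:nodal}
In every odd dimension $n\geqslant 5$ there is a factorial nodal quartic
that is birational to a conic bundle, and there is a factorial nodal
quintic that is birational to a fibration in curves of genus one.
\end{theorem}

The plane curves that we use are not new. They appear in the work of
Kashiwara \cite{Ka87} and Orevkov \cite{Or02}, and the recurrence for
their equations is the one that Freudenburg \cite{Fr97} used to
construct locally nilpotent derivations. Our observation is that adding
an arbitrary smooth form in new variables to such an equation gives a
rational hypersurface, and that this hypersurface is terminal as soon as
its degree is in the Fano range. Earlier examples of rationality caused
by one complicated double point include Noether's quartic surfaces
\cite{No89}, which are not canonical, and Prokhorov's singular double
Veronese cones \cite{Pr26}.

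This paper does not settle the broader question whether a nodal
hypersurface of degree and dimension at least $4$ can be rational. The
tangent cones at the singular points of our rational examples are
multiple hyperplanes. We also do not know whether the constant in
Corollary~\ref{corollary:index-one} is the best possible (see
Remark~\ref{remark:limit}).

\section{Plane curves.}
\label{section:plane-curves}

Let $\Gamma\subset\mathbb{P}^{2}$ be the irreducible cubic $r=0$, where
$$
r=xyz-x^{3}-y^{3},
$$
and let $P=(0:0:1)$ be its node. Define rational functions $h_{k}$ by
$h_{0}=y$, $h_{1}=x$ and
\begin{equation}
\label{equation:recurrence}
h_{k-1}h_{k+1}=h_{k}^{3}+r^{d_{k}},\qquad k\geqslant 1.
\end{equation}
We have $x^{3}+r=y(xz-y^{2})$. Hence $h_{2}=xz-y^{2}$ and
$r=yh_{2}-x^{3}$. It follows that
$$
h_{2}^{3}+r^{2}=h_{2}^{2}\big(h_{2}+y^{2}\big)-2x^{3}yh_{2}+x^{6}
=x\Big(zh_{2}^{2}-2x^{2}yh_{2}+x^{5}\Big),
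$$
so that $h_{3}$ is the ternary quintic that appears in
Theorem~\ref{theorem:quintic}.

The aim of this section is the following known result (cf.\
\cite{Ka87}, \cite{Fr97}, \cite{Or02}). We give a direct proof.

\begin{theorem}
\label{theorem:plane-curves}
Let $k\geqslant 3$. Then $h_{k}$ is an irreducible form of degree
$d_{k}$. The only singular point of the curve $h_{k}=0$ is $P$, and its
multiplicity is $d_{k-1}$. Moreover,
$$
\mathbb{C}\big(h_{k-1},h_{k},r\big)=\mathbb{C}\big(x,y,z\big).
$$
\end{theorem}

The recurrence for $d_{k}$ shows that $d_{k-1}d_{k+1}-d_{k}^{2}$ does not
depend on $k$. Therefore,
\begin{equation}
\label{equation:numbers}
d_{k-1}+d_{k+1}=3d_{k},\qquad d_{k-1}d_{k+1}=d_{k}^{2}+1
\end{equation}
for all $k\geqslant 0$. The numbers $d_{k-1}$ and $d_{k+1}$ are coprime.
Indeed, a common prime factor would divide $3d_{k}$ and $d_{k}^{2}+1$, so
it would be $3$. But $3$ never divides $d_{k}^{2}+1$.

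In the chart $z=1$, the branches of $\Gamma$ at $P$ are $x=\phi(y)$ and
$y=\phi(x)$, where $\phi(s)=s^{2}+\cdots$ is a convergent power series.
Take
$$
u=x-\phi(y),\qquad v=y-\phi(x)
$$
as analytic coordinates at $P$. Then $r$ equals $uv$ times a unit.

For a non-zero series $g\in\mathbb{C}\{u,v\}$, let $N(g)$ be its Newton
polygon. This is the convex hull of the quadrants
$(i,j)+\mathbb{R}_{\geqslant 0}^{2}$, where $u^{i}v^{j}$ runs over the
monomials of $g$. Recall that $N(gg^{\prime})=N(g)+N(g^{\prime})$. Write
$T(a,b)$ for the Newton polygon whose vertices are $(a,0)$ and $(0,b)$.

\begin{lemma}
\label{lemma:cusp}
Suppose that $h_{k}$ is a form of degree $d_{k}$ and
$N(h_{k})=T(d_{k-1},d_{k+1})$. Then $h_{k}$ is irreducible, and the curve
$C$ given by $h_{k}=0$ is smooth outside of $P$.
\end{lemma}

\begin{proof}
Put $a=d_{k-1}$, $d=d_{k}$ and $b=d_{k+1}$. The orders of $h_{k}$ along
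the two branches of $\Gamma$ are $a$ and $b$. So $\Gamma$ is not a
component of $C$. Since $a+b=3d$, the B\'ezout theorem gives
$C\cap\Gamma=\{P\}$. Hence every irreducible factor of $h_{k}$ vanishes
at $P$.

As $a$ and $b$ are coprime, the bounded edge of $T(a,b)$ has no interior
lattice points. Therefore $T(a,b)$ is not the sum of the Newton polygons
of two series that vanish at $P$. Thus $h_{k}$ is irreducible in
$\mathbb{C}\{u,v\}$, and so it is irreducible as a polynomial.

The germ $(C,P)$ has one branch. It is semi-quasihomogeneous with
principal part $\alpha u^{a}+\beta v^{b}$, where $\alpha\beta\ne 0$, so
its Milnor number is $(a-1)(b-1)$. By \eqref{equation:numbers}, its
$\delta$-invariant is
$$
\frac{(a-1)(b-1)}{2}=\frac{d^{2}-3d+2}{2}.
$$
This is the arithmetic genus of $C$. Hence $C$ has no other singular
points.
\end{proof}

\begin{lemma}
\label{lemma:induction}
For every $k\geqslant 0$, the function $h_{k}$ is a form of degree
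$d_{k}$, and
$$
N\big(h_{k}\big)=T\big(d_{k-1},d_{k+1}\big).
$$
\end{lemma}

\begin{proof}
The orders of $y$ and $x$ along the branch $v=0$ are $2$ and $1$. Along
the branch $u=0$ they are $1$ and $2$. So $N(h_{0})=T(2,1)$ and
$N(h_{1})=T(1,2)$, as required. Suppose that $k\geqslant 1$ and that the
assertion holds for $h_{0},\ldots,h_{k}$.

We first show that $h_{k+1}$ is a polynomial. For $k\leqslant 2$ this was
checked above, so let $k\geqslant 3$. The relations
\eqref{equation:recurrence} with indices $k-1$ and $k-2$ give
$$
h_{k-2}h_{k}\equiv r^{d_{k-1}},\qquad
h_{k-2}^{3}\equiv -r^{d_{k-2}}\pmod{h_{k-1}}.
$$
Consequently,
$$
h_{k-2}^{3}\Big(h_{k}^{3}+r^{d_{k}}\Big)\equiv
r^{3d_{k-1}}-r^{d_{k-2}+d_{k}}=0\pmod{h_{k-1}}.
$$
The form $h_{k-1}$ is irreducible by Lemma~\ref{lemma:cusp}, and it does
not divide $h_{k-2}$, because $d_{k-1}>d_{k-2}$. Hence it divides
$h_{k}^{3}+r^{d_{k}}$. The quotient $h_{k+1}$ is a form of degree
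$3d_{k}-d_{k-1}=d_{k+1}$.

Now we compute its Newton polygon. We have
$$
N\big(h_{k}^{3}\big)=T\big(3d_{k-1},3d_{k+1}\big),\qquad
N\big(r^{d_{k}}\big)=\big(d_{k},d_{k}\big)+\mathbb{R}_{\geqslant 0}^{2}.
$$
The point $(d_{k},d_{k})$ lies outside of $N(h_{k}^{3})$, because
\eqref{equation:numbers} gives
$$
\frac{d_{k}}{3d_{k-1}}+\frac{d_{k}}{3d_{k+1}}
=\frac{d_{k}^{2}}{d_{k}^{2}+1}<1.
$$
Also, the series $r^{d_{k}}$ contains no pure power of $u$ or $v$. So none
of the vertices
$$
\big(3d_{k-1},0\big),\qquad \big(d_{k},d_{k}\big),\qquad
\big(0,3d_{k+1}\big)
$$
cancels in $h_{k}^{3}+r^{d_{k}}$, and these are the vertices of the Newton
polygon of this sum. Its two bounded edges are the vectors
$(-d_{k-2},d_{k})$ and $(-d_{k},d_{k+2})$. Therefore,
$$
N\big(h_{k-1}\big)+N\big(h_{k+1}\big)
=T\big(d_{k-2},d_{k}\big)+T\big(d_{k},d_{k+2}\big).
$$
The first summands on the two sides are equal. Comparing support
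functions, we obtain $N(h_{k+1})=T(d_{k},d_{k+2})$.
\end{proof}

Let $k\geqslant 3$. Lemmas~\ref{lemma:cusp} and \ref{lemma:induction} show
that the curve $h_{k}=0$ is irreducible and smooth outside of $P$, and that
its multiplicity at $P$ is $\min(d_{k-1},d_{k+1})=d_{k-1}\geqslant 2$. By
\eqref{equation:recurrence}, the field $\mathbb{C}(h_{j-1},h_{j},r)$ does
not depend on $j\geqslant 1$. For $j=1$ it is $\mathbb{C}(y,x,r)$, which
contains $z=(r+x^{3}+y^{3})/(xy)$. This proves
Theorem~\ref{theorem:plane-curves}.

\section{Singular points.}
\label{section:singular-points}

Let $n\geqslant 4$ and $d\geqslant 3$. Let $h(x,y,z)$ be a form of degree
$d$ such that the curve $h=0$ has exactly one singular point
$P=(0:0:1)$, and let $a$ be its multiplicity at $P$. Let
$f(t_{1},\ldots,t_{n-1})$ be a form of degree $d$ that defines a smooth
hypersurface in $\mathbb{P}^{n-2}$. Consider the hypersurface
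$X\subset\mathbb{P}^{n+1}$ given by
\begin{equation}
\label{equation:hypersurface}
h\big(x,y,z\big)+f\big(t_{1},\ldots,t_{n-1}\big)=0.
\end{equation}
Denote by $O$ the point at which all coordinates except $z$ vanish.

\begin{theorem}
\label{theorem:singular-points}
The point $O$ is the only singular point of $X$, its multiplicity is $a$,
and $\mathrm{Cl}(X)$ is generated by the hyperplane class. The point $O$
is terminal if
\begin{equation}
\label{equation:terminal}
\frac{1}{a}+\frac{n-1}{d}>1.
\end{equation}
\end{theorem}

At a singular point of $X$ all partial derivatives of $f$ vanish, so
$t_{1}=\cdots=t_{n-1}=0$. All partial derivatives of $h$ vanish as well,
so the point is $O$. Its multiplicity is $\min(a,d)=a$.

Thus $X$ is a normal irreducible hypersurface whose singular locus has
codimension at least $4$. By the theorems of Grothendieck (see
Expos\'es XI and XII in \cite{SGA2}), such a hypersurface is locally
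factorial, and its Picard group is generated by the hyperplane class. It
remains to prove the last assertion of
Theorem~\ref{theorem:singular-points}. From now on we assume
\eqref{equation:terminal}.

Let $S$ be the section of $X$ by the hyperplane $y=\lambda x$, where
$\lambda\in\mathbb{C}$ is general.

\begin{lemma}
\label{lemma:section}
The point $O$ is an isolated canonical singularity of $S$.
\end{lemma}

\begin{proof}
The polynomial $h(x,\lambda x,1)$ has order $a$ at $x=0$. So it equals
$w^{a}$ for a suitable analytic coordinate $w$ on the $x$-line. Hence the
germ $(S,O)$ is analytically isomorphic to
$$
w^{a}+f\big(t_{1},\ldots,t_{n-1}\big)=0.
$$
This is an isolated singularity. Its equation is quasihomogeneous of
degree $1$ when $w$ has weight $1/a$ and each $t_{i}$ has weight $1/d$. An
isolated quasihomogeneous hypersurface singularity of dimension at least
$2$ is canonical if and only if the sum of the weights exceeds the degree
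(see \cite{Wa80} and \S4 in \cite{Re80}). In our case this is the
inequality \eqref{equation:terminal}.
\end{proof}

We now use inversion of adjunction, which is a consequence of the Shokurov
connectedness principle (see Theorem~7.5 in \cite{Ko97}). It says that if
a normal Cartier divisor $S$ on a normal Gorenstein variety $X$ has log
terminal singularities, then the pair $(X,S)$ is purely log terminal near
$S$. By Lemma~\ref{lemma:section}, it applies in a neighborhood of $O$.

Let $E$ be an exceptional divisor over $X$ whose center is $O$. Then the
discrepancy $a(E;X,S)$ is greater than $-1$. It is an integer, because
$K_{X}+S$ is Cartier. Hence $a(E;X,S)\geqslant 0$. Since $S$ is a Cartier
divisor that passes through $O$, we get
$$
a\big(E;X\big)=a\big(E;X,S\big)+\mathrm{ord}_{E}\big(S\big)\geqslant 1.
$$
The center of any other exceptional divisor meets the smooth locus of $X$,
so its discrepancy is also positive. This proves
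Theorem~\ref{theorem:singular-points}.

\section{Rationality.}
\label{section:rationality}

We keep the notation of Section~\ref{section:singular-points}.

\begin{lemma}
\label{lemma:Cremona}
Suppose that there are polynomials $g$ and $g^{\prime}$ such that
$\mathbb{C}(g,g^{\prime},h)=\mathbb{C}(x,y,z)$. Then a Cremona
transformation of $\mathbb{P}^{n+1}$ maps the hypersurface
\eqref{equation:hypersurface} birationally onto a hyperplane.
\end{lemma}

\begin{proof}
The map $(g,g^{\prime},h)\colon\mathbb{A}^{3}\to\mathbb{A}^{3}$ is
birational, so it is an open embedding on some non-empty open set
$U\subset\mathbb{A}^{3}$. Identify the chart $t_{1}=1$ of
$\mathbb{P}^{n+1}$ with $\mathbb{A}^{3}\times\mathbb{A}^{n-2}$, and put
$$
\Phi=\Big(g,\ g^{\prime},\ h+f\big(1,t_{2},\ldots,t_{n-1}\big),\
t_{2},\ldots,t_{n-1}\Big).
$$
The map $\Phi$ is the composition of $(g,g^{\prime},h)\times\mathrm{id}$
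with a triangular automorphism of $\mathbb{A}^{n+1}$. Hence it is an open
embedding on $U\times\mathbb{A}^{n-2}$.

The polynomial $f(1,t_{2},\ldots,t_{n-1})$ is not constant, so it takes
all complex values. Therefore $X$ meets $U\times\mathbb{A}^{n-2}$. On this
set, $X$ is the preimage under $\Phi$ of the hyperplane on which the third
coordinate vanishes. The assertion follows.
\end{proof}

Now let $k\geqslant 3$ and $n\geqslant d_{k}-1$, so that $n\geqslant 4$.
Take $h=h_{k}$. By Theorem~\ref{theorem:plane-curves}, we are in the
situation of Section~\ref{section:singular-points} with $d=d_{k}$ and
$a=d_{k-1}$. We have
$$
d-2a=d_{k-1}-d_{k-2}>0.
$$
Therefore,
$$
\frac{1}{a}+\frac{n-1}{d}>\frac{2}{d}+\frac{d-2}{d}=1.
$$
Hence Theorem~\ref{theorem:singular-points} gives the first two properties
listed in Theorem~\ref{theorem:main}. The divisor $-K_{X}$ is ample,
because $d\leqslant n+1$. The third property follows from
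Lemma~\ref{lemma:Cremona} with $g=h_{k-1}$ and $g^{\prime}=r$. This proves
Theorem~\ref{theorem:main}. The smooth form $f$ was arbitrary, so the case
$k=3$ proves Theorem~\ref{theorem:quintic}.

\begin{remark}
\label{remark:parametrization}
The quintics of Theorem~\ref{theorem:quintic} have a simple
parametrization. Regard $q=xz-y^{2}$, $r$ and $t_{1},\ldots,t_{n-1}$ as
coordinates on $\mathbb{P}(2,3,1,\ldots,1)$. Since $h_{3}=-f$ on $X$, the
formulas
$$
x=-\frac{q^{3}+r^{2}}{f},\qquad y=\frac{r+x^{3}}{q},\qquad
z=\frac{2x^{2}yq-x^{5}-f}{q^{2}}
$$
define a birational map from this weighted projective space to $X$.
\end{remark}

The same argument works in degree four.

\begin{theorem}
\label{theorem:quartic}
Let $n\geqslant 4$, and let $f(t_{1},\ldots,t_{n-1})$ be a form of degree
$4$ that defines a smooth hypersurface in $\mathbb{P}^{n-2}$. Then all
conclusions of Theorem~\ref{theorem:quintic} hold for the quartic
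$$
\big(xz-y^{2}\big)^{2}-x^{3}y+f\big(t_{1},\ldots,t_{n-1}\big)=0.
$$
\end{theorem}

\begin{proof}
Put $q=xz-y^{2}$ and $h=q^{2}-x^{3}y$. At a singular point of the curve
$h=0$ we have
$$
\frac{\partial h}{\partial z}=2xq=0,\qquad
\frac{\partial h}{\partial y}=-4yq-x^{3}=0.
$$
These equations force $x=0$, and then $y=0$. So $P$ is the only singular
point, and its multiplicity is $2$. The inequality
\eqref{equation:terminal} holds, because $1/2+(n-1)/4>1$. Finally, we have
$y=(q^{2}-h)/x^{3}$ and $z=(q+y^{2})/x$, so that
$\mathbb{C}(x,q,h)=\mathbb{C}(x,y,z)$. It remains to apply
Theorem~\ref{theorem:singular-points} and Lemma~\ref{lemma:Cremona}.
\end{proof}

\begin{remark}
\label{remark:limit}
No other plane curve can improve these results by much. Suppose that
$a<d/3$, or that $a=2$ and $d=6$. Then the log canonical threshold of the
curve $h=0$ is greater than $3/d$. Indeed, it is always at least $1/a$, and
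it equals $1/2+1/(m+1)$ at a point of type $A_{m}$. Hence the form
$dx\wedge dy/t^{3}$, written in the chart $z=1$, is square integrable on
the surface $t^{d}=h(x,y,z)$ in $\mathbb{P}^{3}$. So this surface has
positive geometric genus. But it is birational to the general fiber of
$h\colon\mathbb{A}^{3}\to\mathbb{A}^{1}$, which is rational under the
hypothesis of Lemma~\ref{lemma:Cremona}. Thus our construction gives double
points only for $d\leqslant 5$, and it cannot bring the constant in
Corollary~\ref{corollary:index-one} below $1/3$.
\end{remark}

\section{Nodal hypersurfaces.}
\label{section:nodal}

It remains to prove Theorem~\ref{theorem:nodal}. The construction imitates
the classical conic bundle on a quartic threefold that contains two planes
meeting in a point. That threefold is not factorial, but its analogues in
higher dimension are.

Write $n=2m-1$, where $m\geqslant 3$, and let
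$w,x_{1},\ldots,x_{m},y_{1},\ldots,y_{m}$ be coordinates on
$\mathbb{P}^{2m}$. Let $\Lambda_{1}$ be the subspace
$x_{1}=\cdots=x_{m}=0$, and let $\Lambda_{2}$ be the subspace
$y_{1}=\cdots=y_{m}=0$. Both have dimension $m$, and they meet in one point
$Q$. For $d\in\{4,5\}$, let $V$ be the hypersurface
$$
\sum_{i,j=1}^{m}x_{i}y_{j}q_{ij}=0,
$$
where the $q_{ij}$ are general forms of degree $d-2$.

\begin{lemma}
\label{lemma:nodal}
The hypersurface $V$ is nodal and factorial.
\end{lemma}

\begin{proof}
By the Bertini theorem, $V$ is smooth outside of
$\Lambda_{1}\cup\Lambda_{2}$. The tangent cone of $V$ at $Q$ is the
non-degenerate quadric $\sum q_{ij}(Q)x_{i}y_{j}=0$, so $Q$ is an ordinary
double point.

Put $A_{i}=\sum_{j}y_{j}q_{ij}$, so that $V$ is given by
$\sum x_{i}A_{i}=0$. The singular points of $V$ that lie on $\Lambda_{1}$
are the common zeros of the restrictions $A_{i}\vert_{\Lambda_{1}}$. These
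restrictions are $m$ general members of the linear system of forms of
degree $d-1$ on $\Lambda_{1}$ that vanish at $Q$. This system has no other
base points. So, outside of $Q$, they meet transversally in finitely many
points. At each of these points the $2m$ functions $x_{i}$ and $A_{i}$ are
local coordinates on $\mathbb{P}^{2m}$, and hence the point is an ordinary
double point of $V$. The same argument applies to $\Lambda_{2}$.

Thus $V$ is nodal. It is factorial by \cite{SGA2}, because
$\dim(V)\geqslant 5$.
\end{proof}

Consider the map
$\mathbb{P}^{2m}\dashrightarrow\mathbb{P}^{m-1}\times\mathbb{P}^{m-1}$
given by the projections from $\Lambda_{1}$ and $\Lambda_{2}$. The closure
of its fiber over $(\xi,\eta)$ is the plane that consists of the points
$(w:s\xi:t\eta)$. On this plane, the equation of $V$ becomes
$$
st\sum_{i,j=1}^{m}\xi_{i}\eta_{j}q_{ij}\big(w,s\xi,t\eta\big)=0.
$$
The lines $s=0$ and $t=0$ lie in $\Lambda_{1}$ and $\Lambda_{2}$. For fixed
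$(\xi,\eta)$, the remaining factor runs over all ternary forms of degree
$d-2$ as the $q_{ij}$ vary. Hence the general fiber of the induced map
$V\dashrightarrow\mathbb{P}^{m-1}\times\mathbb{P}^{m-1}$ is birational to a
smooth plane curve of degree $d-2$. It is a conic for $d=4$ and a curve of
genus one for $d=5$. This proves Theorem~\ref{theorem:nodal}.

\end{document}
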